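\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\begin{document}
\title{\bf The smallest environments which sustain a Markovian regime: a cube-root law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An open quantum system coupled to a finite environment cannot be both exactly divisible and irreversible. We determine how many environment states are needed to come close, the total Hamiltonian being time independent. To follow any dissipative Lindblad semigroup within $\eps$ over a fixed time interval, the number of states must be at least of order $(\eps\ln(1/\eps))^{-1/3}$. For an open dense set of generators, and for any Hamiltonian with Pauli noise, $O(\eps^{-1/3})$ states suffice. For qubit dephasing we also find the dependence on the length of the interval, and show that the exponent becomes $2/3$ if the coupling commutes with a non-degenerate environment Hamiltonian.
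\end{abstract}

\section{Introduction}

A quantum system in contact with an environment is Markovian in the strictest sense when its evolution can be cut at any time and restarted with a fresh environment. Its dynamical maps then form a semigroup with a generator of Lindblad type~\cite{gks,lin}. The usual derivations of this regime rest on weak coupling and on a separation of time scales.

Khalil and Richert~\cite{kr} looked for other origins of this divisibility property. They found it in a model with a flat spectrum of infinite width, and showed that it holds at any coupling strength when the environment has a single state. They also put forward the commutation of the coupling with the environment Hamiltonian as a route to a Markovian regime. The range between one state and infinitely many was left open.

Exact realizations are by now well studied. Every finite-dimensional semigroup derives from a time-independent Hamiltonian~\cite{dav}, which can be positive in the case of dephasing~\cite{bf}. If the semigroup is dissipative this Hamiltonian cannot be bounded~\cite{ve1}, nor bounded below with finite mean energy~\cite{nak}. A small environment is enough if the Hamiltonian may depend on time~\cite{dmb,ve2}. Finite approximations have been studied for random baths~\cite{sil} and for Gaussian baths, where one counts modes~\cite{tri,hua}. To our knowledge, matching bounds on the dimension of an autonomous environment have not been given.

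The present work supplies such bounds. We prove that an evolution which is divisible up to $\delta$, with an environment of $N$ states, can be reversed up to $O(N^3\delta\ln(2/\delta))$, whatever the Hamiltonian. We then construct environments which attain the exponent $3$. For a generic Lindblad generator the least dimension which gives accuracy $\eps$ on a fixed interval obeys
\begin{equation}
c\,\big(\eps\ln(1/\eps)\big)^{-1/3}\le N\le C\,\eps^{-1/3}.\label{main}
\end{equation}

Section 2 fixes the definitions. Section 3 contains the lower bound, and section 4 the constructions. In section 5 we collect the results and the questions which remain open. Two technical steps are proved in the appendices.

\section{General setting: divisibility, irreversibility and size of the environment}

The system $S$ has dimension $d\ge2$ and the environment $E$ has dimension $N$. For a time-independent Hamiltonian $H$ on $S+E$ and any state $\rho_E$, the reduced evolution is
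\begin{equation}
\Phi_t(\rho)=\Tr_E\big[e^{-iHt}(\rho\otimes\rho_E)e^{iHt}\big].\label{phi}
\end{equation}
It is a channel, i.e.\ completely positive (CP) and trace preserving, for every real $t$, negative times included. We use the diamond norm $\|\cdot\|$, which is submultiplicative and equals $1$ on channels.

Diagonalizing $H$ gives $\Phi_t=\sum_{j=1}^M A_je^{i\omega_jt}$ with distinct real frequencies $\omega_j$, and
\[
M\le (dN)^2 .
\]
We call the environment \emph{commuting} if $H=\sum_e H_e\otimes|e\rangle\langle e|$ in some orthonormal basis of $E$. This happens when $H=H_S+H_E+H_{SE}$ with $[H_E,H_{SE}]=0$ and $H_E$ non-degenerate. Then $\Phi_t$ is a mixture of $N$ unitary evolutions and $M\le d^2N$.

\medskip\noindent{\bf Divisibility and irreversibility}

As in~\cite{kr}, the environment is put back in its initial state at the intermediate time, so that divisibility means the semigroup law. Its defect on $[0,T]$, and the irreversibility at time $t$, are
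\[
\Delta(T)=\sup_{s,t\ge0,\ s+t\le T}\|\Phi_{s+t}-\Phi_s\Phi_t\|,\qquad
I(t)=\min_{\cR\ \mathrm{channel}}\|\cR\Phi_t-\id\| .
\]
One has $I(t)=0$ exactly when $\Phi_t$ is unitary.

\medskip\noindent{\bf Size of the environment}

For a Lindblad generator $\cL$, let $N_\cL(\eps,T)$ be the least $N$ for which some $H$ and $\rho_E$ give $\|\Phi_t-e^{t\cL}\|\le\eps$ for all $t\in[0,T]$. The mean relaxation rate is $\gamma=-\Tr\,\cL/d^2$, where $\cL$ is traced as a linear map on matrices. With traceless Lindblad operators $L_k$ one finds $\gamma=d^{-1}\sum_k\Tr L_k^\dagger L_k$. Thus $\gamma>0$ unless $\cL$ is Hamiltonian.

\section{Spectral constraints imposed by a finite environment}

\subsection{The spectrum contains a finite number of frequencies}

The idea is to continue the semigroup law to a small negative time, where it states that $\Phi_{-h}$ undoes $\Phi_h$.

\begin{lemma}\label{back}
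Let $Q(t)$ be an exponential sum with $M$ real frequencies and coefficients in a normed space. Suppose that $\|Q\|\le2$ on $\mathbb R$ and $\|Q\|\le\delta$ on $[0,\tau]$, where $0<\delta\le1$. Put $\ell=\ln(2/\delta)$. Then
\[
\|Q(-s)\|\le\sqrt{2eM}\,\delta\qquad\text{for } 0\le s\le\frac{\tau}{2M\ell}.
\]
\end{lemma}

\noindent\emph{Proof.} By applying linear functionals of norm one we may take $Q$ scalar. We start from a known Nikolskii-type inequality~\cite[Lemma 12.4]{erd}: for $a>0$,
\begin{equation}
|Q(0)|^2\le aM\int_0^\infty|Q(t)|^2e^{-at}dt .\label{nik}
\end{equation}
To see it, let $u_1,\dots,u_M$ be an orthonormal basis of the span of the functions $e^{(i\omega_j-a/2)t}$ in $L^2(0,\infty)$. The derivative $\partial$ preserves this span and has the eigenvalues $i\omega_j-a/2$. Hence $\sum_k|u_k(0)|^2=-\sum_k\int_0^\infty(|u_k|^2)'=-2\,\mathrm{Re}\,\Tr\,\partial=aM$, and (\ref{nik}) follows from the Cauchy--Schwarz inequality.

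Take $a=2\ell/\tau$. The integral in (\ref{nik}) is then at most $(\delta^2+4e^{-a\tau})/a=2\delta^2/a$. Applying (\ref{nik}) to $Q(t-s)$ and splitting the integral at $t=s$ gives
\[
|Q(-s)|^2\le 2M\delta^2+aM\int_0^s|Q(-u)|^2du .
\]
By Gronwall's inequality $|Q(-s)|^2\le2M\delta^2e^{aMs}$, and $aMs\le1$ in the stated range. \hfill$\square$

\medskip\noindent{\bf Divisibility forces reversibility}

\begin{theorem}\label{rev}
Suppose that $\Delta(T)\le\delta$ with $0<\delta\le1$, and put $\ell=\ln(2/\delta)$. For $0\le t\le T$,
\begin{equation}
I(t)\le4\sqrt M\,\delta\Big(1+4M\ell\,\frac tT\Big)\le22\,(dN)^3\,\delta\ln\frac2\delta .\label{revb}
\end{equation}
\end{theorem}

\noindent\emph{Proof.} Let $t>0$ and $h_0=T/(4M\ell)$, so that $h_0\le T/2$. Put $k=\lceil t/h_0\rceil$ and $h=t/k$. The function $Q(u)=\Phi_{u+h}-\Phi_u\Phi_h$ has the frequencies $\omega_j$ and satisfies the hypotheses of Lemma~\ref{back} with $\tau=T/2$. At $u=-h$ this yields
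\[
\|\id-\Phi_{-h}\Phi_h\|\le\sqrt{2eM}\,\delta .
\]
Since channels have norm one, telescoping gives
\[
\|\Phi_{-h}^k\Phi_h^k-\id\|\le k\sqrt{2eM}\,\delta,\qquad \|\Phi_t-\Phi_h^k\|\le(k-1)\delta .
\]
With $\cR=\Phi_{-h}^k$ we obtain $I(t)\le k(1+\sqrt{2eM})\delta\le4k\sqrt M\delta$, and $k\le1+4M\ell t/T$. The last inequality in (\ref{revb}) uses $\ell\ge\ln2$. \hfill$\square$

\subsection{The number of states needed to follow a semigroup}

\begin{corollary}\label{low}
Let $\gamma>0$, and suppose that $\|\Phi_t-e^{t\cL}\|\le\eps$ on $[0,T]$ with $0<\eps\le1/3$. Then
\begin{equation}
dN\ge\sqrt M\ge\min\left\{\frac{\min(1,\gamma T)}{52\,\eps},\ \Big(\frac{\gamma T}{192\,\eps\ln(1/\eps)}\Big)^{1/3}\right\}.\label{lowb}
\end{equation}
\end{corollary}

\noindent\emph{Proof.} The eigenvalues of a channel $\cR$ lie in the unit disc, so $|\det(\cR e^{t\cL})|\le e^{-d^2\gamma t}$. Therefore $\cR e^{t\cL}$ has an eigenvalue of modulus at most $e^{-\gamma t}$, and
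\begin{equation}
I(t)\ge1-e^{-\gamma t}-\eps .\label{irr}
\end{equation}
On the other hand $\Delta(T)\le3\eps$. At $t=\min(T,1/\gamma)$, Eqs.~(\ref{revb}) and (\ref{irr}) give
\[
\frac{\gamma t}2\le13\sqrt M\,\eps+48M^{3/2}\eps\ln(1/\eps)\,\frac tT .
\]
One of the two terms on the right is at least $\gamma t/4$, which is (\ref{lowb}). \hfill$\square$

\medskip\noindent{\bf Comments}

\begin{itemize}
\item Letting $\delta\to0$ in Theorem~\ref{rev}, an exactly divisible evolution with finite $N$ is unitary. This limiting case is known~\cite{ve1}. It says that every such evolution acts on $S$ like the one-state environment of~\cite{kr}.
\item In particular $[H_E,H_{SE}]=0$ does not by itself ensure divisibility. For $H_{SE}=\sigma_z\otimes\sigma_z$, $H_E=\sigma_z$ and $\rho_E=1/2$, the coherence of $S$ is multiplied by $\cos2t$.
\item The bounds do not involve the strength of the coupling, the norm of $H$ or the purity of $\rho_E$.
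\end{itemize}

\section{Environments of minimal size: structure of the spectrum and of the coupling}

We use the environment as a clock~\cite{per,wso} whose state programs a channel on $S$~\cite{nc,jing}. The program must evolve under a fixed Hamiltonian, and $S$ and $E$ must start in an exact product state. Below, $c$ and $C$ denote positive constants independent of $n$ and $\eps$.

\subsection{Jumps driven by a clock}

A linear map $\cM$ has \emph{weight} $w$ if $\Tr\,\cM(\rho)=w\,\Tr\rho$ for all $\rho$. A \emph{jump family of size $n$} is a family of maps
\[
\cA(t)=\int_X|f_x(t)|^2\cM_x\,dx,\qquad f_x(t)=\sum_{j=1}^nf_{xj}e^{-i\lambda_jt},\qquad f_x(0)=0 ,
\]
where the $\lambda_j$ are real, not necessarily distinct, and $\cM_x$ is CP with weight $w_x$. The integral may include a finite sum. The family has \emph{load} at most $\beta$ if there are $\pi_j\ge0$ with $\sum_j\pi_j\le\beta$ such that
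\begin{equation}
\int_Xw_x\Big|\sum_jf_{xj}z_j\Big|^2dx\le\sum_j\pi_j|z_j|^2\qquad\text{for all }z\in\mathbb C^n.\label{load}
\end{equation}
When two jump families are added, their sizes add and so do the bounds on their loads.

\begin{lemma}\label{real}
Let $\cA(t)$ be a jump family of size $n$ and load at most $1$, and let $w(t)$ be its weight. Let $\cH=-i[H_S,\cdot\,]$ for any Hamiltonian $H_S$ on $S$. Then
\[
\Phi_t=\big[\cA(t)+(1-w(t))\,\id\big]e^{t\cH}
\]
has the form (\ref{phi}), with $N\le d^2n$ and a pure state $\rho_E$.
\end{lemma}

\noindent\emph{Proof.} By (\ref{load}), indices with $\pi_j=0$ do not contribute and can be removed. Increase the other $\pi_j$ until their sum is $1$. On $\mathbb C^n$ define
\[
H_C=\sum_j\lambda_j|j\rangle\langle j|,\qquad |\Omega\rangle=\sum_j\sqrt{\pi_j}\,|j\rangle,\qquad \langle\phi_x|=\sum_j\frac{f_{xj}}{\sqrt{\pi_j}}\langle j| .
\]
Then $\langle\phi_x|e^{-iH_Ct}|\Omega\rangle=f_x(t)$, and (\ref{load}) says that $P=\int w_x|\phi_x\rangle\langle\phi_x|dx\le1$. Hence
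\[
\Gamma(\rho\otimes\sigma)=\int_X\langle\phi_x|\sigma|\phi_x\rangle\,\cM_x(\rho)\,dx+\Tr[(1-P)\sigma]\,\rho
\]
defines a channel from $S\otimes\mathbb C^n$ to $S$. It has a Stinespring isometry $W:S\otimes\mathbb C^n\to S\otimes\mathbb C^{d^2n}$.

Because $f_x(0)=0$, we have $\Gamma(\rho\otimes|\Omega\rangle\langle\Omega|)=\rho$. A Stinespring isometry of the identity channel only appends a fixed vector, so $W(\psi\otimes\Omega)=\psi\otimes\eta$ for some unit vector $\eta$ and all $\psi$. Take $\rho_E=|\eta\rangle\langle\eta|$ and $H=W(H_S\otimes1+1\otimes H_C)W^\dagger$. Then
\[
e^{-iHt}(\psi\otimes\eta)=W\big(e^{-iH_St}\psi\otimes e^{-iH_Ct}\Omega\big),
\]
and tracing out $E$ gives the result. \hfill$\square$

\medskip\noindent{\bf Frequencies obtained as differences of levels}

Let $\Lambda$ be a finite set of real levels, $\Psi$ a channel, and $c_\omega\ge0$ for $\omega\in\Lambda-\Lambda$. Then
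\begin{equation}
\sum_\omega c_\omega(1-\cos\omega t)\,\Psi\label{cos}
\end{equation}
is a jump family of size $|\Lambda|$ and load at most $2\sum_\omega c_\omega$. Indeed, for $\omega=\lambda_j-\lambda_k$ take $f_\omega=e^{-i\lambda_jt}-e^{-i\lambda_kt}$ and $\cM_\omega=c_\omega\Psi/2$, and use $|z_j-z_k|^2\le2|z_j|^2+2|z_k|^2$.

In this way $n$ levels carry about $n^2$ frequencies with freely chosen intensities. The next lemma, proved in Appendix A, says how to place the levels. We write $\check\nu(t)=\int\nu(\omega)e^{i\omega t}d\omega$.

\begin{lemma}\label{sparse}
Let $\nu\ge0$ be smooth and even, with $|\nu^{(k)}(\omega)|\le C_k(1+|\omega|)^{-2-k}$ for all $k\ge0$. For integers $n,r\ge2$ and $1\le T\le n^2$ there are a set $\Lambda$ of at most $12n$ levels and coefficients $c_\omega\ge0$, $\omega\in\Lambda-\Lambda$, such that
\[
\sup_{|t|\le T}\Big|\check\nu(t)-\sum_\omega c_\omega e^{i\omega t}\Big|\le C\Big(\frac T{n^3}+\frac1{T^{r}}\Big).
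\]
The constant $C$ depends only on $\nu$ and $r$.
\end{lemma}

It is known that $|\sin t|$ can be approximated by $M$ harmonics with an error of order $M^{-3/2}$. This goes back to number-theoretic constructions of Ismagilov and Maiorov; see~\cite{tem,bel}. Lemma~\ref{sparse} reaches the same rate with non-negative coefficients, and with frequencies which are the differences of only $O(\sqrt M)$ levels.

\subsection{Dephasing over long times}

\begin{theorem}\label{deph}
Let $\cL(\rho)=\gamma(\sigma_z\rho\sigma_z-\rho)$, and let $N^{\rm com}_\cL$ be defined like $N_\cL$ but with commuting environments only. Fix $\alpha>0$. For all sufficiently small $\eps$ and all $T$ with $\eps^{-\alpha}\le\gamma T\le\eps^{-2}$,
\begin{align*}
c\Big(\frac{\gamma T}{\eps\ln(1/\eps)}\Big)^{1/3}&\le N_\cL(\eps,T)\le C\Big(\frac{\gamma T}{\eps}\Big)^{1/3},\\
c\Big(\frac{\gamma T}{\eps\ln(1/\eps)}\Big)^{2/3}&\le N^{\rm com}_\cL(\eps,T)\le C\Big(\frac{\gamma T}{\eps}\Big)^{2/3}.
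\end{align*}
The constants depend only on $\alpha$.
\end{theorem}

\noindent\emph{Proof.} In this range $1/\eps\ge(\gamma T/\eps)^{1/3}$. The lower bounds therefore follow from (\ref{lowb}), with $M\le4N^2$ and $M\le4N$ respectively.

For the upper bounds choose units with $2\gamma=1$. With $\Psi(\rho)=\sigma_z\rho\sigma_z$ we have $e^{t\cL}=\id+\frac12(1-e^{-t})(\Psi-\id)$. Apply Lemma~\ref{sparse} to $\nu=1/(\pi(1+\omega^2))$, for which $\check\nu=e^{-|t|}$. Take $r\ge\max(2,2/\alpha)$ and $n=\lceil C_1(T/\eps)^{1/3}\rceil$ with $C_1$ large. Then $T\le n^2$ and $T^{-r}\le\eps^2$. After dividing the coefficients by their sum, which tends to $1$, we have for small $\eps$
\[
\sum_\omega c_\omega=1,\qquad\Big|e^{-t}-\sum_\omega c_\omega e^{i\omega t}\Big|\le\frac\eps2\quad\text{on }[0,T].
\]
One half of (\ref{cos}) is a jump family of load at most $1$, and Lemma~\ref{real} realizes the required evolution with $N\le48n$. The commuting environment $H=\sum_\omega\frac\omega2\sigma_z\otimes|\omega\rangle\langle\omega|$, $\rho_E=\sum_\omega c_\omega|\omega\rangle\langle\omega|$ achieves the same accuracy with $N\le(12n)^2$. \hfill$\square$

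\subsection{Generators of collision type}

We say that $\cL$ is of \emph{collision type} if
\[
\cL=\cH+\kappa(\Psi-\id),\qquad\cH=-i[H_S,\cdot\,],
\]
for some $\kappa>0$, some Hamiltonian $H_S$ and some channel $\Psi$. No commutation between $\cH$ and $\Psi$ is assumed. The class contains the following generators.

\begin{itemize}
\item All generators with a positive definite Kossakowski matrix. These form an open dense subset of the Lindblad generators. Write $\cL(\rho)=\sum_{a,b\ge0}c_{ab}F_a\rho F_b^\dagger$ in an operator basis with $F_0=1$ and the other $F_a$ traceless. The block $a,b\ge1$ is the Kossakowski matrix. Adding a large $\kappa$ to $c_{00}$ makes the whole matrix positive, so $\Psi=\id+\cL/\kappa$ is a channel.
\item All generators with $\sum_kL_k^\dagger L_k\propto1$, for instance any Hamiltonian with Pauli noise.
\item Qubit relaxation at any temperature, provided that the rate of pure dephasing is not zero. Adding a real constant to the Lindblad operator proportional to $\sigma_z$ leaves $\cL$ unchanged, and a suitable constant makes $\sum_kL_k^\dagger L_k\propto1$.
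\end{itemize}

\begin{theorem}\label{coll}
Let $\cL$ be of collision type with $\gamma>0$, and let $T>0$. There are $c,C>0$, depending on $\cL$ and $T$, such that $N=N_\cL(\eps,T)$ satisfies (\ref{main}) for all sufficiently small $\eps$. The upper bound is attained with a pure environment state.
\end{theorem}

The lower bound is Corollary~\ref{low}. For the upper bound we take $T=1$ and construct, for large $n$, an environment of dimension $O(n)$ with error $O(n^{-3})$. All estimates are uniform in $t\in[0,1]$, and $O(n^{-\infty})$ means smaller than any power of $1/n$.

\medskip\noindent{\bf Separation of fast and slow parts}

Define
\[
\cJ(t)=e^{t\cL}e^{-t\cH}-e^{-\kappa t}\id=\kappa t\Psi+t^2\cG(t).
\]
The function $\cG$ is entire, and $\cJ(t)$ has weight $1-e^{-\kappa t}$. Moreover $\cJ(0)=0$ and
\begin{equation}
\frac{d}{dt}\big[e^{\kappa t}\cJ(t)\big]=\kappa e^{\kappa t}e^{t\cL}\Psi e^{-t\cH},\label{mono}
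\end{equation}
which is CP for $t\ge0$. So $\cJ(t)$ is CP for $t\ge0$. By Lemma~\ref{real} it suffices to approximate $\cJ(t)$ within $O(n^{-3})$ by a jump family of size $O(n)$ and load at most $1$, because the weights then agree within $O(n^{-3})$ as well.

Fix a smooth even function $\chi\ge0$, non-increasing on $[0,\infty)$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. Put
\[
u(y)=\int\big(1-\chi(\omega)\big)\frac{1-\cos\omega y}{\pi\omega^2}\,d\omega,\qquad
v(y)=\int\chi(\omega)\frac{1-\cos\omega y}{\pi\omega^2y^2}\,d\omega .
\]
Then $|y|=u(y)+y^2v(y)$, and for $t\ge0$
\begin{equation}
\cJ(t)=\frac\kappa n\,u(nt)\,\Psi+t^2\big[\kappa n\,v(nt)\,\Psi+\cG(t)\big].\label{split}
\end{equation}

\medskip\noindent{\bf The fast part}

Apply Lemma~\ref{sparse} to $\nu=(1-\chi)/(\pi\omega^2)$ with $r=2$, on an interval of length $n$. Since $u=\check\nu(0)-\check\nu$, this gives $u(y)=\sum c_\omega(1-\cos\omega y)+O(n^{-2})$ for $|y|\le n$, with $\sum c_\omega\le C$. By (\ref{cos}), the first term of (\ref{split}) is within $O(n^{-3})$ of a jump family of size at most $12n$ and load $O(1/n)$.

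\medskip\noindent{\bf The slow part}

The second term is produced by a clock of resolution $1/n$. We compensate in advance for the blurring due to this resolution. The two lemmas needed are proved in Appendix B.

\begin{lemma}\label{dec}
There are a real even Schwartz function $D$ with compactly supported Fourier transform and $\int D^2=1$, and a continuous function $g$, such that
\[
D^2*g=v,\qquad\frac c{1+|y|}\le g(y)\le\frac C{1+|y|},\qquad\Big|g(y)-\frac1{|y|}\Big|\le\frac C{y^2}.
\]
\end{lemma}

Put $D_n(x)=\sqrt n\,D(nx)$, $g_n(x)=n\,g(nx)$ and $\mu=\int y^2D(y)^2dy$. On $X=[-n^{-1/2},2]$ define
\[
\cM^0_x=\kappa g_n(x)\Psi+\cG(x)-\frac\mu{2n^2}\cG''(x).
\]
We have $(D_n^2*g_n)(t)=n\,v(nt)$. The kernel $D_n^2$ is even and has variance $\mu/n^2$, and its tails beyond $n^{-1/2}$ contribute $O(n^{-\infty})$. Taylor's formula for $\cG$ and $\cG''$ therefore gives
\begin{equation}
\int_XD_n(t-x)^2\cM^0_x\,dx=\kappa n\,v(nt)\,\Psi+\cG(t)+O(n^{-4}).\label{conv}
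\end{equation}

\begin{lemma}\label{pos}
There is a constant $R$, independent of $n$, such that $\cM^0_x$ is CP for $R/n\le x\le2$.
\end{lemma}

For $x\ge R/n$ let $\cM_x=\cM^0_x$. For the remaining $x\in X$ let $s=1/g_n(x)$ and
\[
\cM_x=s^{-2}\cJ(s)=\kappa g_n(x)\Psi+\cG(s),
\]
which is CP because $s>0$. Since $s\le C(|x|+1/n)$, we have $\cM_x-\cM^0_x=O(|x|+1/n)$. For these $x$ and for $t\ge0$, both $t$ and $|x|$ are at most $|t-x|+R/n$. Replacing $\cM^0_x$ by $\cM_x$ thus changes $t^2$ times the integral in (\ref{conv}) by at most
\[
C\int D_n(y)^2\big(|y|+(R+1)/n\big)^3dy=O(n^{-3}).
\]
Hence the second term of (\ref{split}) equals
\begin{equation}
\int_X\big|tD_n(t-x)\big|^2\cM_x\,dx+O(n^{-3}).\label{slow}
\end{equation}

Each $\cM_x$ has a weight $w_x$, and uniformly on $X$
\begin{equation}
w_x\le Cn,\qquad x^2w_x\le1-e^{-2\kappa}+o(1).\label{wts}
\end{equation}
The first bound follows from $g_n\le Cn$. For $x\ge R/n$ the second follows from $|x^2g_n(x)-x|\le C/n$, which gives $x^2\cM_x=\cJ(x)+O(1/n)$. For $x<R/n$ it follows from $x^2w_x\le C|x|=o(1)$.

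\medskip\noindent{\bf Reduction to a finite number of levels}

Write $tD_n(t-x)=xD_n(t-x)+F_n(t-x)$ with $F_n(y)=yD_n(y)$. The Fourier transforms of $D_n$ and $F_n$ are supported in $[-Cn,Cn]$. Their $2\pi$-periodizations are therefore trigonometric polynomials,
\[
\tilde D(y)=\sum_{|k|\le Cn}a_ke^{-iky},\qquad\tilde F(y)=\sum_{|k|\le Cn}b_ke^{-iky}.
\]
On $[-\pi,\pi]$ they differ from $D_n$ and $F_n$ by $O(n^{-\infty})$. In particular
\[
2\pi\sum_k|a_k|^2=1+o(1),\qquad2\pi\sum_k|b_k|^2=O(n^{-2}).
\]
Set $f_x(t)=x\tilde D(t-x)+\tilde F(t-x)-\zeta_x$, with the constant $\zeta_x$ chosen so that $f_x(0)=0$. Then $\zeta_x=O(n^{-\infty})$ and $f_x(t)=tD_n(t-x)+O(n^{-\infty})$. So (\ref{slow}) is within $O(n^{-3})$ of a jump family of size $O(n)$.

It remains to bound the load. We have
\[
\sum_kf_{xk}z_k=x\sum_ka_kz_ke^{ikx}+\sum_kb_kz_ke^{ikx}-\zeta_xz_0 .
\]
Use $|p+q|^2\le(1+n^{-1/2})|p|^2+(1+n^{1/2})|q|^2$, with $p$ the first term. Then use (\ref{wts}) and Parseval's identity on $[-\pi,\pi]\supset X$. This proves (\ref{load}) with
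\[
\pi_k=\big(1-e^{-2\kappa}+o(1)\big)\,2\pi|a_k|^2+Cn^{3/2}|b_k|^2+o(1)\,\delta_{k0},
\]
and $\sum_k\pi_k=1-e^{-2\kappa}+o(1)$. Together with the fast part, the load is less than $1$ for large $n$. Taking $n$ of order $\eps^{-1/3}$ completes the proof of Theorem~\ref{coll}. \hfill$\square$

\medskip\noindent{\bf Comments}

\begin{itemize}
\item The environments just constructed have $\Delta(T)=O(N^{-3})$, while by (\ref{irr}) $I(T)$ stays bounded away from zero. The exponent $3$ in Theorem~\ref{rev} therefore cannot be lowered.
\item An optimal environment consists of $\frac13\log_2(1/\eps)+O(\log\log(1/\eps))$ qubits.
\item Only the dimension has been minimized. The Hamiltonians are finely tuned, and their norm grows as $\eps\to0$.
\end{itemize}

\section{Summary and conclusions}

We have studied the range between the one-state environment and the infinite flat spectrum of~\cite{kr}.

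In section 3 the semigroup law was continued to negative times. This showed that an evolution can be irreversible only if its divisibility defect is at least of order $N^{-3}/\ln(2N)$, for fixed $d$. It also gave a lower bound on the size of the environment for every dissipative Lindblad generator.

In section 4 the exponent was attained for all generators of collision type, hence for generic ones. For qubit dephasing over long times the least dimension is $(\gamma T/\eps)^{1/3}$, and it is $(\gamma T/\eps)^{2/3}$ for a commuting environment, both up to logarithms. The difference arises because a general environment contributes about $N^2$ frequencies to the reduced evolution, and a commuting one only about $N$.

Two questions are not settled here. The two sides of (\ref{main}) differ by a factor $(\ln(1/\eps))^{1/3}$. For generators which are not of collision type, such as amplitude damping without any pure dephasing, the lower bound holds but we have no matching construction.

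\section{Appendix A}

We prove Lemma~\ref{sparse}. Let $K=n^2/T\ge1$ and $K_i=2^iK$. With $\chi$ as in section 4.3, decompose $\nu=\sum_{i\ge0}\nu_i$, where
\[
\nu_0=\nu\,\chi(\omega/K),\qquad\nu_i=\nu\,\big[\chi(\omega/K_i)-\chi(\omega/K_{i-1})\big]\quad(i\ge1).
\]
Each $\nu_i$ is non-negative and vanishes for $|\omega|\ge K_i$. For $i\ge1$ it also vanishes for $|\omega|\le K_i/4$. Integration by parts gives, uniformly in $K$ and $i$,
\begin{equation}
|\check\nu_0(y)|\le C|y|^{-r},\qquad|\check\nu_i(y)|\le CK_i^{-1}(1+K_i|y|)^{-2}\quad(i\ge1).\label{decay}
\end{equation}
For $b>0$ and real $\theta$, Poisson summation reads
\begin{equation}
b\sum_{m\in\mathbb Z}\nu_i\big(b(m+\theta)\big)e^{ib(m+\theta)t}=\sum_{l\in\mathbb Z}e^{-2\pi il\theta}\,\check\nu_i(t+2\pi l/b).\label{poi}
\end{equation}

\emph{The band $i=0$.} Take $b=\pi/T$ and $\theta=0$. For $|t|\le T$ the terms $l\ne0$ add up to $O(T^{-r})$. The frequencies on the left are $bm$ with $|m|\le n^2$. All of them are differences of the $2n$ levels $b\{0,1,\dots,n-1\}\cup b\{n,2n,\dots,n^2\}$.

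\emph{The bands $2^i>n$.} We discard them. By (\ref{decay}) the error is at most $C/(nK)=CT/n^3$.

\emph{The bands $2\le2^i\le n$.} Choose a prime $p$ between $n2^{-i/2}$ and $2n2^{-i/2}$. Then $p\ge\sqrt n$, and $q=p^6-1$ satisfies $\pi q\ge n^3$. We use the following theorem of Katz~\cite{katz}: if $\mathbb F_{p^k}=\mathbb F_p(\xi)$ with $k\ge2$, and $\psi$ is a non-trivial multiplicative character of $\mathbb F_{p^k}$, then
\[
\Big|\sum_{x\in\mathbb F_p}\psi(\xi+x)\Big|\le(k-1)\sqrt p .
\]
Let $\xi$ generate the multiplicative group of $\mathbb F_{p^6}$. As in~\cite{chung}, consider $A=\{a\in\{0,\dots,q-1\}:\xi^a\in\xi+\mathbb F_p\}$, which has $p$ elements. By Katz's theorem, $S_l=p^{-1}\sum_{a\in A}e^{2\pi ila/q}$ satisfies $|S_l|^2\le25/p$ unless $q$ divides $l$.

Take $b=K_i$ and $\theta=(a-a')/q$ in (\ref{poi}), and average over $a,a'\in A$. The left side becomes an exponential sum with non-negative coefficients. Only $|m|\le1$ occurs, so its frequencies are differences of the $2p$ levels $K_i(a/q+m)$, with $a\in A$ and $m\in\{0,1\}$. The right side becomes
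\[
\sum_l|S_l|^2\,\check\nu_i(t+2\pi l/K_i).
\]
The term $l=0$ is $\check\nu_i(t)$. By (\ref{decay}), the terms with $q\nmid l$ add up to at most $C/(pK_i)$. Since $K_i|t|\le n^3\le\pi q$, the non-zero multiples of $q$ contribute at most $C/(q^2K_i)$. The error in this band is thus at most $C/(pK_i)\le C2^{-i/2}T/n^3$.

Summing over $i$ gives the stated error. The number of levels is at most $2n+4n\sum_{i\ge1}2^{-i/2}<12n$. \hfill$\square$

\section{Appendix B}

\noindent{\bf Proof of Lemma~\ref{dec}}

The function $v$ is continuous and strictly positive. Since $u$ is bounded, $|v(y)-1/|y||\le C/y^2$. Hence $v$ lies between two positive multiples of $1/(1+|y|)$. The identity
\[
\frac{1-\cos\omega y}{y^2}=\frac12\int(|\omega|-|\xi|)_+\,e^{i\xi y}d\xi
\]
shows that $v(y)=\int V(\xi)e^{i\xi y}d\xi$, with $V$ integrable and supported in $[-1,1]$.

Take any real even Schwartz function $D_0$ with compactly supported Fourier transform and $\int D_0^2=1$. The function $B(\xi)=\int D_0(y)^2e^{i\xi y}dy$ is smooth, real and even, with $B(0)=1$. For small $\theta>0$ put
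\[
D(y)=\theta^{-1/2}D_0(y/\theta),\qquad g(y)=\int\frac{V(\xi)}{B(\theta\xi)}e^{i\xi y}d\xi .
\]
Then $D^2*g=v$. Also $g=v+L*v$, where $L$ is the Schwartz function whose Fourier transform is $\chi(\xi/2)(1/B(\theta\xi)-1)$.

As $\theta\to0$ this transform tends to zero with all its derivatives, so $\int|L(z)|(1+|z|)dz\to0$. Because $v(y-z)\le C(1+|z|)v(y)$, we can fix $\theta$ so that $|L*v|\le v/2$. This gives the two-sided bound on $g$.

Finally, for $|y|\ge1$ one has $|v(y-z)-v(y)|\le C(1+|z|)^2/y^2$. For $|z|\le|y|/2$ this follows from the comparison of $v$ with $1/|y|$, and otherwise from the boundedness of $v$. Since $\int L=0$, we get $|L*v|\le C/y^2$. This proves the last estimate, which is immediate for $|y|<1$. \hfill$\square$

\medskip\noindent{\bf Proof of Lemma~\ref{pos}}

The matrix elements of $\cJ(t)$ span a finite-dimensional space $\mathcal V$ of entire functions. We claim that for $j\in\mathcal V$, $0<x\le2$ and $k\le4$,
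\begin{equation}
\max_{[0,x]}|j^{(k)}|\le Cx^{-k}\max_{[0,x]}|j| .\label{markov}
\end{equation}
By elimination, $\mathcal V$ has a basis $e_i(t)=t^{k_i}(1+O(t))$ with distinct $k_i$. As elements of $C^4[0,1]$, the functions $s\mapsto x^{-k_i}e_i(xs)$ depend continuously on $x\in[0,2]$, with value $s^{k_i}$ at $x=0$. They are linearly independent for every $x$. By compactness, the $C^4$ norm and the supremum norm are equivalent on their span, uniformly in $x$. This is (\ref{markov}).

Let $\varphi(\cM)$ be the expectation value of the Choi matrix of $\cM$ in an arbitrary vector, and let $j(t)=\varphi(\cJ(t))$. By (\ref{mono}), $0\le j(t)\le e^{2\kappa}j(x)$ for $0\le t\le x\le2$. We also have $\kappa\Psi=\cJ'(0)$ and $\cG(x)=\int_0^1(1-s)\cJ''(sx)\,ds$. Hence (\ref{markov}) gives
\[
|\varphi(\kappa\Psi)|\le Cx^{-1}j(x),\qquad|\varphi(\cG''(x))|\le Cx^{-4}j(x),
\]
with $C$ independent of the vector. Now
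\[
x^2\cM^0_x=\cJ(x)+\big(x^2g_n(x)-x\big)\kappa\Psi-\frac{\mu x^2}{2n^2}\cG''(x),
\]
and $|x^2g_n(x)-x|\le C/n$ by Lemma~\ref{dec}. Therefore
\[
x^2\varphi(\cM^0_x)\ge j(x)\Big(1-\frac C{nx}-\frac C{(nx)^2}\Big).
\]
The right side is non-negative once $nx$ exceeds a constant $R$. The Choi matrix of $\cM^0_x$ is then positive. \hfill$\square$

\end{document}
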